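\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}
\usepackage[left=27mm,right=27mm,top=27mm,bottom=27mm]{geometry}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\poly}{poly}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Integer Node-Connectivity Terminal Backup,\\
Spider Packing, and Discrete Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{node-connectivity terminal backup problem} asks for a cheapest subnetwork
in which every terminal can send a prescribed amount of flow to the other terminals
under edge- and node-capacities.
Its LP-relaxation is well understood (Fukunaga (2016), Hirai and Ikeda (2020))
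and yields a $4/3$-approximation.
The complexity of the integer problem is open.

This paper studies the integer problem itself.
We prove that it has a local optimality criterion in every network with positive costs:
a non-optimal solution can be improved by changing the degree parity of at most two nodes.
This extends the augmentation theorem behind the algorithm of
Anshelevich and Karagiozova (2011) from unit requirements to arbitrary requirements and capacities.
It follows from an adjacency theorem for packings of rainbow spiders,
which also shows that their costs form a valuated $\Delta$-matroid.
From it we obtain a randomized exact algorithm whose running time is pseudo-polynomial,
except for a factor equal to the number of paths among the non-terminals.
The algorithm is thus pseudo-polynomial when, for example, the non-terminals induce a forest.
We do not remove this factor in general.
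Finally, we show that the maximum integer separately-capacitated multiflow problem
is NP-hard for four terminals.
Unless $\mathrm{NP}=\mathrm{coNP}$, this rules out the Mader-type theorem
for which Hirai and Ikeda asked.
\end{abstract}

\section{Introduction}

Most network design problems with Steiner nodes are NP-hard.
\emph{Terminal backup problems} are a candidate exception.
A terminal has to be connected only to \emph{some} other terminals,
and this freedom brings the problems close to matching theory.
The basic question about them is how far this closeness survives when capacities are imposed.

An instance is a network $((V,E),S,u,c,a,r)$.
Here $(V,E)$ is a simple undirected graph and $S\subseteq V$ is the set of \emph{terminals}.
The functions $u:E\to\mathbb{Z}_+$ and $c:V\setminus S\to\mathbb{Z}_+$ are capacities,
$a:E\to\mathbb{Z}_+$ is a cost, and $r:S\to\mathbb{Z}_+$ is a requirement.
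A vector $x\in\mathbb{Z}^E$ with $0\le x\le u$ is \emph{feasible} if, for each $s\in S$,
the edge-capacity $x$ and the node-capacity $c$ admit a flow of value $r(s)$
from $s$ to $S\setminus\{s\}$.
The \emph{node-connectivity terminal backup problem (NTB)} is to minimize
$a(x):=\sum_{e\in E}a(e)x(e)$ over the feasible $x$.

Anshelevich and Karagiozova~\cite{AK} solved the case $r\equiv1$ in polynomial time,
and Shao and \v{Z}ivn\'y~\cite{SZ} gave a strongly polynomial algorithm for it.
Bern\'ath, Kobayashi, and Matsuoka~\cite{BKM} solved the case of arbitrary $r$ without capacities.
With capacities, the published results go through the LP-relaxation.
Fukunaga~\cite{Fuk} proved its half-integrality and derived a $4/3$-approximation.
Hirai~\cite{Hir} and Hirai and Ikeda~\cite{HI} found discrete convexity in its dual
and solved it combinatorially.
Both \cite{Fuk} and \cite{HI} leave open whether NTB is tractable.

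The algorithms for $r\equiv 1$ rest on the fact that a solution can always be improved
by a change with at most two odd nodes.
Our first result is that this holds for NTB in full generality.
For $x\in\mathbb{Z}^E$, let $\odd(x)$ be the set of nodes $i$
such that the sum of $x$ over the edges at $i$ is odd.

\begin{theorem}\label{thm:local}
Suppose that all costs are positive.
A feasible solution $x$ of NTB is optimal if and only if
$a(x)\le a(x')$ for every feasible $x'$ with $\lvert\odd(x'-x)\rvert\le2$.
\end{theorem}

The known proofs for $r\equiv1$ express feasibility by degree constraints
and decompose the difference of two solutions into alternating paths.
In NTB, feasibility also depends on which terminal each piece of the solution leads to,
and switching an alternating path can destroy it.
We argue polyhedrally instead.
We model solutions as packings of \emph{rainbow spiders} and determine a property of the edges
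of the packing polytope (Theorem~\ref{thm:adj}).
This also exhibits discrete convexity in the \emph{integer primal} problem:
the optimal cost, as a function of the set of leaves, is a valuated $\Delta$-matroid
(Corollary~\ref{cor:delta}).

Our second result turns this structure into an exact algorithm.
Let $n:=\lvert V\rvert$, $m:=\lvert E\rvert$, $U:=\max_e u(e)$, and $A:=\max_e a(e)$.
Let $N$ be one plus the number of paths, including single nodes,
in the subgraph induced by $V\setminus S$.

\begin{theorem}\label{thm:algo}
There is a randomized algorithm that finds an optimal solution of NTB
with probability at least $2/3$ in $N\cdot\poly(n,U,A)$ time.
For $\varepsilon>0$, a $(1+\varepsilon)$-approximate solution can be found
with the same probability in $N\cdot\poly(n,U,\log A,1/\varepsilon)$ time.
\end{theorem}

The number $N$ is polynomial in $n$ if the non-terminals induce a forest,
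a graph with a feedback vertex set of bounded size, or a graph of bounded tree-depth.
There is no restriction on the number of terminals, on the edges at terminals,
or on the node-capacities.
For general graphs $N$ is exponential, so the theorem does not settle the complexity of NTB.
It does localize the difficulty: the factor $N$ arises only because
the algorithm guesses \emph{one path} for each unit of requirement.

Our third result concerns the multiflows attached to NTB in \cite{HI}.
An \emph{$S$-path} is a path joining two distinct terminals.
A \emph{separately-capacitated multiflow} is a weighted family of $S$-paths that respects $u$
and satisfies the following for all $s\in S$ and $i\in V\setminus S$:
the paths that have $s$ as an end and pass through $i$ have total weight at most $c(i)$.
Hirai and Ikeda~\cite[Theorem~1.2]{HI} proved that the maximum total weight is
$\frac12\sum_{s\in S}\nu_s$, where $\nu_s$ is the maximum value of a flow from $s$
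to $S\setminus\{s\}$.
They proposed finding an integer version, analogous to Mader's theorem~\cite{Mad}.
We show that no good characterization exists unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether there is an integer separately-capacitated multiflow
of value $\frac12\sum_{s\in S}\nu_s$ in a network with $\lvert S\rvert=4$,
$u\equiv1$, and $c\equiv 1$.
\end{theorem}

The number four is best possible for unit capacities.
With three terminals any two $S$-paths share an end,
so the problem is Mader's problem of packing internally disjoint $S$-paths.

Section~\ref{sec:pre} introduces spider packings and states the adjacency theorem.
Section~\ref{sec:algo} derives Theorem~\ref{thm:algo} from it.
Section~\ref{sec:poly} proves the adjacency theorem and Theorem~\ref{thm:local}.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\paragraph*{Related work.}

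For $r\equiv1$, NTB is a weighted \emph{general factor problem} with degree sets
$\{1\}$ and $\{0,2,3\}$; see \cite{SZ}.
Local search that changes the parity at no more than two nodes
is the standard tool for general factors \cite{Cor,DP,Kob,SZ}.
Kobayashi~\cite{Kob} isolated the property of alternating paths on which its analysis relies.
Our proof does not use that property.

Without odd branching nodes, our packings are close to Mader's disjoint $S$-paths~\cite{Mad}.
The end sets of such paths form a linear $\Delta$-matroid~\cite{Wah}.
Odd branching makes the structure non-even, and the appropriate notion is then
the valuated $\Delta$-matroid of Cheung, Chin, Liu, and Vinzant~\cite{CCLV}.
In Iwamasa's discrete convex analysis over root systems~\cite{Iwa},
these are the M-convex functions of type B on the $0/1$ cube.

We borrow three techniques.
The rerouting in Lemma~\ref{lem:link} follows Schrijver's proof of Mader's theorem~\cite{Sch}.
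Section~\ref{subsec:pf} uses walk matrices, as in Fomin~\cite{Fom},
together with random evaluation of Pfaffians~\cite{Lov,CGM}.
The variable gadgets in Section~\ref{sec:hard} are those of Even, Itai, and Shamir~\cite{EIS}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We identify an edge set with the subgraph it forms and with its incidence vector.
It \emph{covers} the ends of its edges and \emph{misses} all other nodes.
For edge sets $P,Q$, let
\[
 d(P,Q):=\lvert\odd(P)\sd\odd(Q)\rvert .
\]
The path between nodes $p,q$ of a tree $Y$ is denoted by $Y[p,q]$.
The set of edges at $i\in V$ is denoted by $\delta i$.

We assume that $u$ is feasible, and that $c(i)\le u(\delta i)$ for all $i\in V\setminus S$.
We also assume that $a$ is positive.
In Theorem~\ref{thm:algo} this is no loss, since replacing each $a(e)$ by $(mU+1)a(e)+1$
creates no new optimal solution.

\subsection{Spider Packing}

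A \emph{colored graph} is a loopless multigraph whose nodes are divided into
\emph{inner nodes} and \emph{tips}, where every tip has a color.
An edge is \emph{inner} if both of its ends are inner.
A \emph{rainbow tree} is a tree with at least one edge
whose leaves are exactly its tips, and whose tips have distinct colors.
A \emph{spider} is a rainbow tree with at most one node of degree at least three.
Such a node is its \emph{center}, and the paths from the center to the tips are its \emph{legs}.
A spider without a center is a path.
A \emph{packing} is a possibly empty union of node-disjoint spiders.
Deleting a spider or a leg from a packing gives a packing.

\begin{lemma}\label{lem:split}
A union of node-disjoint rainbow trees can be turned into a packing by deleting inner edges.
\end{lemma}

\begin{proof}
While a tree has two nodes of degree at least three, delete the path between two closest such nodes.
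This leaves two rainbow trees.
\end{proof}

\begin{lemma}\label{lem:graft}
Let $P$ be a packing.
Let $L$ be a path from a tip $z$ to an inner node $p$ of a spider $Y$ of $P$,
such that $L$ contains no other tip and meets $P$ only at $p$.
Then one of the following holds.
\begin{itemize}
\item[\textup{(G1)}] $P\cup L$ can be turned into a packing by deleting inner edges.
\item[\textup{(G2)}] $Y$ has a tip $z'$ with the color of $z$,
the interior nodes of $Y[z',p]$ have degree two in $P$,
and $P-Y[z',p]+L$ is a packing.
\end{itemize}
\end{lemma}

\begin{proof}
If no tip of $Y$ has the color of $z$, then $Y\cup L$ is a rainbow tree,
and Lemma~\ref{lem:split} gives (G1).
Otherwise let $z'$ be that tip.
If $Y[z',p]$ has no center in its interior, then (G2) holds.
In the remaining case, $p$ lies on another leg and is not the center.
Delete the part of this leg between the center and $p$.
The rest of the leg forms a rainbow path with $L$, and the other legs still form a spider.
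Thus (G1) holds.
\end{proof}

The next lemma shows that linkages for the individual colors can be merged into one packing.

\begin{lemma}\label{lem:link}
Let $F$ be an edge set in which every tip has degree at most one, and let $R$ be a set of tips.
Suppose that, for each color $s$, there are node-disjoint paths in $F$
joining all tips of color $s$ in $R$ to tips of other colors.
Then $F$ contains a packing covering $R$, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
Start with the empty packing $P$.
Suppose that $P$ misses $z\in R$, of color $s$.
Let $L_s$ be the union of the given paths for $s$, and let $L$ be the one starting at $z$.
If $L$ is disjoint from $P$, add it to $P$.
Otherwise let $p$ be its first node on $P$.
It is inner, because tips have degree at most one in $F$.
Apply Lemma~\ref{lem:graft} to $L[z,p]$.

In case (G1), and in case (G2) with $z'\notin R$, the new packing covers more tips of $R$.
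In case (G2) with $z'\in R$, the nodes $z'$ and $p$ lie in different components of $L_s$.
Hence $Y[z',p]\not\subseteq L_s$, and the exchange decreases $\lvert P\setminus L_s\rvert$.
We then continue with $z'$ in place of $z$.
After at most $\lvert F\rvert$ such exchanges, the number of covered tips of $R$ increases.
\end{proof}

The \emph{packing polytope} of a colored graph is the convex hull of its packings.
Two packings are \emph{adjacent} if they span an edge of this polytope.
A real edge-weight $w$ is \emph{admissible} if it is positive on all inner edges.
It may have any sign on the edges at tips.
The following theorem is the core of the paper.

\begin{theorem}\label{thm:adj}
Let $w$ be an admissible weight on a colored graph.
If $P$ and $Q$ are adjacent packings of minimum weight, then $d(P,Q)\le2$.
\end{theorem}

We prove it in Section~\ref{subsec:adj}. The algorithm uses the following consequence.

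\begin{corollary}\label{cor:sens}
Let $w$ be admissible, let $R$ be a set of tips, and let $z\notin R$ be a tip.
Suppose that $P$ is the unique lightest packing that covers $R$ and misses $z$,
and that $Q$ is the unique lightest packing that covers $R\cup\{z\}$.
Then $d(P,Q)\le2$.
\end{corollary}

\begin{proof}
For each tip of $R$, subtract a large constant from the weights of its edges.
Then add a constant to the weights of the edges at $z$ so that $P$ and $Q$ have equal weight.
The new weight is admissible, and $P$ and $Q$ are its only minimizers. Hence they are adjacent.
\end{proof}

\subsection{Reduction}\label{subsec:red}

We associate a colored graph $G$ with the network, called its \emph{expansion}.
\begin{itemize}
\item Each $i\in V\setminus S$ has $c(i)$ \emph{copies}, which are inner nodes.
\item Each $s\in S$ has $u(\delta s)$ copies, which are tips of color $s$.
\item Each $e=ij\in E$ has $u(e)$ \emph{units}, which are inner nodes.
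Every unit of $e$ is joined to all copies of $i$ and $j$ by edges of cost $a(e)$.
\end{itemize}
Let $R$ consist of $r(s)$ copies of each $s\in S$.
The \emph{projection} $x_P\in\mathbb{Z}^E$ of a packing $P$
counts the units of each edge that $P$ covers.

The algorithm also uses relaxations of $G$.
For a set $X$ of copies of non-terminals, $G_X$ is obtained by joining each $y\in X$
to a new tip $h_y$ by an edge of cost zero.
We call $h_y$ the \emph{hub} of $y$.
All hubs have one common new color, so a spider contains at most one hub.

A packing in $G_X$ is \emph{normal} if none of its spiders contains two copies of the same node.
In a normal packing $P$, every covered unit has exactly two edges, one to a copy of each end.
Hence the cost of $P$ is $2a(x_P)$,
and $x_P(\delta i)$ is the number of edges of $P$ between units and copies of $i$.

\begin{lemma}\label{lem:normal}
For every non-normal packing in $G_X$, there is a packing that covers the same tips,
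has no more edges at any unit, and has fewer edges at some unit.
\end{lemma}

\begin{proof}
Let a spider $Y$ contain two copies $i',i''$ of a node.
They are inner, since $Y$ is rainbow.
We may assume that $i''$ is not joined to a hub in $Y$.
Delete the last edge of $Y[i',i'']$, and move all other edges of $Y$ at $i''$ to $i'$.
The result is a tree with the same tips.
Delete inner leaves repeatedly, and apply Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:corr}
\textup{(1)} If a packing $P$ in $G$ covers $R$, then $x_P$ is feasible.

\textup{(2)} Given a feasible $x$, we can find in $\poly(n,U)$ time
a normal packing $P$ in $G$ that covers $R$ and satisfies $x_P\le x$.
\end{lemma}

\begin{proof}
(1) The tips of color $s$ in $R$ lie in distinct spiders.
So they are joined to tips of other colors by disjoint paths in $P$.
These paths project to the required flow.

(2) Select $x(e)$ units of each edge $e$.
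For each $s\in S$, decompose an integer flow of value $r(s)$ into paths,
each ending at the first other terminal that it reaches.
Lift these paths to disjoint paths through selected units and inner copies.
Then match the selected units of the edges in $\delta s$ to distinct copies of $s$,
so that the first units of the lifted paths are matched to $R$.
Let $F$ consist of all these matching edges and all edges between selected units and inner copies.
Apply Lemma~\ref{lem:link} to $F$, and then Lemma~\ref{lem:normal} repeatedly.
\end{proof}

\section{Algorithm}\label{sec:algo}

Write $E=\{e_1,\dots,e_m\}$, and order the vectors $x\in\mathbb{Z}^E$ lexicographically by
$(a(x),x(e_1),\dots,x(e_m))$.
The smallest feasible vector is called the \emph{canonical optimum}.
The algorithm starts from the zero requirement, raises it by one unit at a time,
and updates the canonical optimum.

By Corollary~\ref{cor:sens}, an update creates or destroys at most one center of odd degree.
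It may nevertheless reroute the legs of many other spiders, so these cannot be held fixed.
In Section~\ref{subsec:hub}, we show that attaching hubs to the persistent odd centers
does not change the \emph{difference} between the old and the new optimum,
although it may change both of them.
In Section~\ref{subsec:pf}, we solve the problems with hubs.
Section~\ref{subsec:full} combines the two.

\subsection{Attaching Hubs}\label{subsec:hub}

\begin{lemma}\label{lem:hub}
Let $X$ be a set of copies of non-terminals, and let $y\notin X$ be another such copy.
Let $w$ be a positive weight on $G_{X\cup\{y\}}$ whose values are linearly independent
over $\mathbb{Q}$.
Let $z\notin R$ be a tip of $G$.
Let $P$ be the lightest packing in $G_X$ that covers $R$ and misses $z$,
and let $Q$ be the lightest one that covers $R\cup\{z\}$.
Define $P'$ and $Q'$ in the same way in $G_{X\cup\{y\}}$.
If $y\in\odd(P)\cap\odd(Q)$, then
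\[
 Q'-P'=Q-P,
\]
and each of $\odd(P)\sd\odd(P')$ and $\odd(Q)\sd\odd(Q')$ is either empty or $\{y,h_y\}$.
\end{lemma}

\begin{proof}
Let $f:=yh_y$.
Among the packings that contain $f$ and cover $R$,
let $P_1$ be the lightest one missing $z$, and let $Q_1$ be the lightest one covering $z$.
They do not depend on the weight of $f$.

The node $y$ is a center of $P$.
Its spider has no hub, since otherwise we could delete the leg to that hub.
So $P+f$ is a packing, and the same holds for $Q+f$.
Hence $P_1$ and $Q_1$ exist, and
\[
 \alpha:=w(P)-w(P_1-f)\ge0,\qquad \beta:=w(Q)-w(Q_1-f)\ge0 .
\]
Suppose that $f$ is given a weight $\lambda>0$.
Then the unique lightest packing that covers $R$ and misses $z$
is $P_1$ if $\lambda<\alpha$, and $P$ if $\lambda>\alpha$.
The same statement holds for $Q_1$, $Q$, and $\beta$.

Suppose that $\alpha>0$.
Then $y$ has degree two in $P_1$, since otherwise $P_1-f$ would be a packing lighter than $P$.
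Thus $\odd(P)\sd\odd(P_1)$ contains $y$ and $h_y$.
By Corollary~\ref{cor:sens}, applied to the tip $h_y$ after deleting $z$,
it contains nothing else.
Likewise, $\beta>0$ implies $\odd(Q)\sd\odd(Q_1)=\{y,h_y\}$.

We claim that $\alpha=\beta$.
If $\alpha>\beta$, give $f$ a weight strictly between them.
Then Corollary~\ref{cor:sens} applies to $P_1$ and $Q$.
But these packings differ in parity at $z$, $y$, and $h_y$, a contradiction.
The case $\alpha<\beta$ is symmetric.

By linear independence, $w(f)\neq\alpha$.
So $(P',Q')$ is $(P,Q)$ or $(P_1,Q_1)$, and in both cases $w(Q')-w(P')=w(Q)-w(P)$.
Linear independence turns this into $Q'-P'=Q-P$.
\end{proof}

A packing in $G_X$ is called \emph{$X$-simple} if it has the following three properties.
\begin{itemize}
\item Each $y\in X$ is a center of the packing or is joined to $h_y$ in it.
\item No spider with a center contains a hub.
\item At most one inner node outside $X$ has odd degree.
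\end{itemize}
Each spider of such a packing contains at most one node of $X$.
A spider whose center is outside $X$ contains none.

\subsection{Solving the Problem with Hubs}\label{subsec:pf}

Let $G'$ be $G_X$, possibly with some units and one non-hub tip deleted.
Let $R'$ be a set of non-hub tips of $G'$.

\begin{lemma}\label{lem:oracle}
There is a value $\mu(G',R')\in\mathbb{Z}_+\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item If $\mu(G',R')<\infty$, then some packing in $G'$ covers $R'$ and has cost
at most $\mu(G',R')$.
\item Every normal $X$-simple packing in $G'$ that covers $R'$ has cost at least $\mu(G',R')$.
\item $\mu(G',R')$ can be computed with error probability at most $\eta$
in $N\cdot\poly(n,U,A,\log(1/\eta))$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a list of \emph{trials}.
Each consists of a colored graph without hubs, a set of \emph{required} tips,
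and a set of \emph{ports}.
A port is a pair $(y,s)$ of an inner node and a color in $S$.

The first trial uses $G'$ with its hubs deleted.
Its required tips are $R'$, and its ports are $X\times S$.

For the other trials, take a path $L$ in $G'-X$ that joins non-hub tips $z_1,z_2$
of distinct colors and contains no two copies of the same node.
Take also a copy $y$ of a non-terminal on $L$.
Modify the first trial as follows.
Delete the interior nodes of $L$ other than $y$, and delete all edges at $z_1$ and $z_2$.
Add edges $z_1y$ and $z_2y$ with the costs of $L[z_1,y]$ and $L[z_2,y]$.
Make $z_1,z_2$ required.
Add the ports $(y,s)$ for all $s\in S$ other than the colors of $z_1$ and $z_2$.

Permuting the units of an edge, or the copies of a non-terminal outside $X$,
gives an isomorphic trial.
We keep one trial from each class.
A class is determined by a path in the subgraph induced by $V\setminus S$,
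a node on that path, and two tips.
So there are $N\cdot\poly(n,U)$ trials.

Fix a trial. We work over $\mathbb{F}_2$, with a variable $\xi_f$ for each edge $f$.
For a tip $z$ and a node $v$, let $W(z,v)$ be the formal power series that sums,
over all walks from $z$ to $v$ with only inner nodes in their interior,
the product of the variables along the walk.
Define a symmetric matrix $M$, indexed by the tips and the ports, by
\[
 M_{z,z'}:=W(z,z')\ \text{ if $z,z'$ have distinct colors},\qquad
 M_{z,(y,s)}:=W(z,y)\ \text{ if $z$ has color $s$}.
\]
All entries not determined by this and symmetry are zero.
Call an index set $J$ \emph{eligible} if it has even size and contains all required tips.
The \emph{cost} of a monomial is the total cost of its edges, counted with multiplicity.
Let $\mu(G',R')$ be the least cost of a monomial of $\Pf M[J]$,
over all trials and all eligible $J$.
If there is no such monomial of cost at most $2a(u)$, let $\mu(G',R'):=\infty$.

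(1) Let $F$ be the set of edges of a monomial of $\Pf M[J]$.
In $F$, the tips of $J$ have degree one and the other tips have degree zero.
Set the variables outside $F$ to zero. Then $M[J]$ remains nonsingular.

Fix a color $s$, and let $J_s$ be the set of its tips in $J$.
Let $D$ consist of the other tips in $J$ and the nodes $y$ with $(y,s)\in J$.
We claim that $F$ has $\lvert J_s\rvert$ disjoint paths from $J_s$ to $D$.
If not, Menger's theorem gives a set $C$ of fewer than $\lvert J_s\rvert$ nodes
that meets every such path.
Replacing each tip of $C$ by its neighbor, we may assume that $C$ consists of inner nodes.
Splitting each walk at its first node in $C$, we obtain a factorization
\[
 W(z,v)=\sum_{p\in C}W_1(z,p)\,W_2(p,v)\qquad(z\in J_s,\ v\in D).
\]
Every nonzero column of the submatrix of $M[J]$ with rows $J_s$ is of the form
$(W(z,v))_{z\in J_s}$ with $v\in D$.
So these rows have rank at most $\lvert C\rvert<\lvert J_s\rvert$, a contradiction.

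Add the hub edges to $F$.
Extend a path ending at $y\in X$ to $h_y$, and extend a path ending at the chosen node of $L$
to $z_1$.
Lemma~\ref{lem:link} now gives a packing that covers the required tips.
Replacing the edges $z_1y$ and $z_2y$, if present, by $L$ gives the desired packing in $G'$.

(2) Let $P$ be such a packing. Its cost is at most $2a(u)$.
If it has an odd inner node $y\notin X$,
use the trial in which $L$ is the union of two legs at $y$,
and replace these legs by $z_1y$ and $z_2y$.
Otherwise use the first trial.
Delete the hub edges from $P$.

Let $J$ consist of the tips of $P$ and of all ports $(y,s)$ such that
the component of $P$ containing $y$ has a tip of color $s$.
The coefficient of $\prod_{f\in P}\xi_f$ in $\Pf M[J]$ counts, modulo two,
the partitions of the forest $P$ into paths that pair up $J$ as $M$ allows.
In a component with ports there is exactly one way:
each port is paired with the tip of its color, and $z_1$ is paired with $z_2$ if they are present.
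Any other component is a spider with an even number $2\ell$ of tips.
There every pairing is allowed, so there are $(2\ell-1)(2\ell-3)\cdots1$ ways.
Hence $J$ is eligible and the coefficient is odd.

(3) Call an index \emph{optional} if it is not a required tip.
If the order of $M$ is odd, add an optional index with a zero row and column.
Let $K$ be the symmetric matrix with a new variable for each pair of distinct optional indices,
and with zeros elsewhere. Then
\[
 \Pf(M+K)=\sum_{J\text{ eligible}}\Pf M[J]\cdot\Pf K[\,\overline{J}\,],
\]
where $\overline J$ is the complement of $J$.
No cancellation occurs between different sets $J$.

Substitute $\xi_f t^{\text{cost of }f}$ for $\xi_f$.
We need the lowest power of $t$ in $\Pf(M+K)$, if it is at most $2a(u)$.
Its coefficient is a nonzero polynomial of degree $\poly(n,U,A)$ in the other variables.
By the Schwartz--Zippel lemma~\cite{SZlem}, it stays nonzero with the required probability
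when these variables are chosen at random from a sufficiently large field of characteristic two.
All costs in a trial are positive, so the entries can be computed modulo $t^{4a(u)+1}$
by summing matrix powers.
Now compute $\det(M+K)=\Pf(M+K)^2$ modulo $t^{4a(u)+1}$ without division~\cite{Ber},
and halve the lowest exponent.
\end{proof}

The procedure \textsc{Relax} (Algorithm~\ref{algo:relax}) recovers a projection from these values.

\begin{algorithm}[ht]
\caption{\textsc{Relax}$(G',R')$}\label{algo:relax}
\begin{enumerate}
\setcounter{enumi}{-1}
\item Let $\mu_0:=\mu(G',R')$. If $\mu_0=\infty$, stop without output.
\item For $j=1,\dots,m$ in turn, delete units of $e_j$ from $G'$
as long as this keeps $\mu(G',R')=\mu_0$.
\item Output the vector that counts the remaining units of each edge.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:relax}
Let $P$ have the lexicographically smallest projection among the normal packings in $G'$
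that cover $R'$.
If $P$ is $X$-simple, then \textsc{Relax}$(G',R')$ outputs $x_P$.
\end{lemma}

\begin{proof}
Let $u'$ count the units that are currently present.
By Lemmas~\ref{lem:normal} and~\ref{lem:oracle} and the symmetry among units,
$\mu(G',R')=2a(x_P)$ whenever $u'\ge x_P$.
Conversely, if $\mu(G',R')=2a(x_P)$, then some normal packing $Q$ covers $R'$
and satisfies $x_Q\le u'$ and $a(x_Q)\le a(x_P)$.
This is impossible if $u'$ agrees with $x_P$ on $e_1,\dots,e_{j-1}$ and $u'(e_j)<x_P(e_j)$.
So, by induction on $j$, the procedure leaves exactly $x_P(e_j)$ units of $e_j$.
\end{proof}

\subsection{Augmentation Algorithm}\label{subsec:full}

The procedure \textsc{Augment} (Algorithm~\ref{algo:aug}) receives the canonical optimum $x$
for the current requirement $r$, and a terminal $s$ such that the raised requirement
$r+\chi_s$ is satisfied by $u$.

\begin{algorithm}[ht]
\caption{\textsc{Augment}$(x,r,s)$}\label{algo:aug}
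\begin{enumerate}
\setcounter{enumi}{-1}
\item Construct $R$ from $r$, and take a copy $z\notin R$ of $s$.
Find a normal packing $P$ covering $R$ with $x_P=x$ (by Lemma~\ref{lem:corr}).
If $P$ covers $z$, output $x$ and stop.
\item Let $O$ be the set of inner nodes of odd degree in $P$.
For every $X\subseteq O$ with $\lvert O\setminus X\rvert\le1$ for which both calls give an output,
form the candidate
\[
 x+\textsc{Relax}(G_X,R\cup\{z\})-\textsc{Relax}(G_X-z,R).
\]
\item Test each candidate for feasibility for $r+\chi_s$ by max-flow computations.
Output the lexicographically smallest feasible one.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:aug}
If all values of $\mu$ are computed correctly, then \textsc{Augment} outputs
the canonical optimum for $r+\chi_s$.
\end{lemma}

\begin{proof}
The packing of Lemma~\ref{lem:corr}~(2) has $x_P=x$, because $x$ is optimal and $a$ is positive.
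If $P$ covers $z$, then $x$ is feasible for $r+\chi_s$ and we are done.
Suppose that $P$ misses $z$.

For the analysis, take $0<\delta\ll\epsilon^m$ with $\epsilon>0$ sufficiently small.
Give an edge $f$ at a unit of $e_j$ the weight $a(e_j)+\epsilon^j+\delta_f$,
and give a hub edge $f$ the weight $\delta_f$.
Here $\delta_f\in(\delta,2\delta)$ for $f\in P$ and $\delta_f\in(3\delta,4\delta)$ otherwise.
Choose these numbers so that the weights are linearly independent over $\mathbb{Q}$.

Consider the lightest packing in any $G_X$ that covers $R\cup\{z\}$,
or that covers $R$ and misses $z$.
It is normal by Lemma~\ref{lem:normal}.
By the choice of $\epsilon$ and $\delta$, its projection is lexicographically smallest
among the normal packings with the same property.
Normal packings in $G$ with the same projection have the same number of edges.
Hence $P$ is the lightest packing in $G$ that covers $R$ and misses $z$.
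Let $Q$ be the lightest packing in $G$ that covers $R\cup\{z\}$.
By Lemma~\ref{lem:corr}, $x_Q$ is the canonical optimum for $r+\chi_s$.
It suffices to show that $x_Q$ is a candidate.

Let $X:=O\cap\odd(Q)$. Its elements are copies of non-terminals, since $P$ is normal.
By Corollary~\ref{cor:sens}, $\odd(P)\sd\odd(Q)$ has at most one element besides $z$.
So $X$ is tried in Step~1, and each of $P,Q$ has at most one odd inner node outside $X$.

Attach the hubs of $X$ one at a time.
By Lemma~\ref{lem:hub}, attaching $h_y$ changes parities only at $y$ and $h_y$.
So the lemma applies again to the next node of $X$.
We end with lightest packings $P',Q'$ in $G_X$ that satisfy $Q'-P'=Q-P$.
In each of them, every $y\in X$ is still odd or is joined to its hub,
and no other inner node has changed its parity.
No leg ends at a hub, since such a leg could be deleted.
Thus $P'$ and $Q'$ are $X$-simple.
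By Lemma~\ref{lem:relax}, the candidate for $X$ is $x+x_{Q'}-x_{P'}$.
All four packings are normal, so $Q'-P'=Q-P$ shows that this vector is $x_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Start with $x=0$ for the zero requirement, and call \textsc{Augment}
$\sum_s r(s)\le2mU$ times.
The expansion has size $\poly(n,U)$, so $\mu$ is evaluated $\poly(n,U)$ times in total.
The first statement follows from Lemmas~\ref{lem:oracle} and~\ref{lem:aug} and a union bound.

For the second, try all values of the largest edge-cost $A^*$ used by an optimal solution,
and delete the more expensive edges.
If $A^*=0$, any feasible solution of the remaining network is optimal.
Otherwise solve the instance with costs $\lceil a(e)mU/(\varepsilon A^*)\rceil$.
In the original scale, this rounding changes the cost of any solution by at most $\varepsilon A^*$,
and $A^*$ is at most the optimal value.
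\end{proof}

\section{Analysis via the Packing Polytope}\label{sec:poly}

\subsection{Adjacency}\label{subsec:adj}

We prove Theorem~\ref{thm:adj}.
Call two packings $P,Q$ a \emph{bad pair} if they are adjacent,
both minimize some admissible weight, and $d(P,Q)>2$.
By a small perturbation of that weight, we may assume when needed
that $P$ and $Q$ are its only minimizers.

Suppose that bad pairs exist.
Throughout this subsection, $G$ is a colored graph that has a bad pair,
has the fewest edges among such graphs, and has no isolated nodes.
We first reduce $G$ by deletions and contractions.
We then choose an extremal weight, under which a single application of Lemma~\ref{lem:graft}
gives enough information to identify $G$.

Deleting an unused edge preserves a bad pair. Hence
\begin{equation}\label{eq:union}
 P\cup Q=E(G)\quad\text{for every bad pair $P,Q$.}
\end{equation}
Also $G$ is connected.
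Otherwise its packing polytope is a product, adjacent packings differ in only one component,
and the other components can be deleted.

The next lemma replaces a bad pair by one whose members differ at a prescribed tip.

\begin{lemma}\label{lem:reroot}
Let $w$ be admissible, and let $P,Q$ be a bad pair of minimizers of $w$ that both cover a tip $z$.
Suppose that some minimizer of $w$ misses $z$.
Then there is a minimizer $T$ missing $z$ such that $P,T$ or $Q,T$ is a bad pair.
\end{lemma}

\begin{proof}
The degree of $z$ is a linear function with values $0$ and $1$ on packings.
On the face of minimizers it is not constant, and it is maximized on the edge $PQ$.
So this face has a two-dimensional face that contains $PQ$ and on which the degree is not constant.
This polygon has at most two vertices with each value of the degree.
It is therefore a triangle $PQT$, or a quadrilateral $PQT'T$ with $TT'$ parallel to $PQ$.
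Here $T$ and $T'$ miss $z$.

In the second case $T'-T=Q-P$, since all four are $0/1$ vectors.
Then $T,T'$ is a bad pair missing $z$, contrary to \eqref{eq:union}.
In the first case $T$ is adjacent to both $P$ and $Q$.
The tip $z$ is counted in $d(P,T)$ and in $d(Q,T)$, but not in $d(P,Q)$. Hence
\[
 2<d(P,Q)\le (d(P,T)-1)+(d(Q,T)-1),
\]
and one of $d(P,T)$ and $d(Q,T)$ exceeds two.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $P,Q$ be any bad pair.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item Every tip has degree one in $G$. Its neighbor is inner and has degree at least three in $G$.
\item If a tip is covered by both $P$ and $Q$, then its neighbor is a center of $P$ or of $Q$.
\item Both ends of any inner edge in $P\cap Q$ belong to $\odd(P)\sd\odd(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be an admissible weight whose only minimizers are $P$ and $Q$.

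(1) Suppose that a tip $z$ has degree at least two.
By \eqref{eq:union}, it has one edge in $P\setminus Q$ and one in $Q\setminus P$.
Raise the weights of these two edges equally until a packing missing $z$ becomes a minimizer.
This happens, since the empty packing misses $z$.
Lemma~\ref{lem:reroot} gives a bad pair that uses only one edge at $z$,
contrary to \eqref{eq:union}.

So every tip has degree one.
If its neighbor $p$ were a tip, $G$ would be a single edge, which has no bad pair.
Thus $p$ is inner, and it has degree at least two by \eqref{eq:union}.
If its degree is two, replace its two edges by one non-inner edge with their total weight.
Packings correspond bijectively, and we obtain a bad pair in a smaller graph.

(2) Let $z$ be such a tip, and suppose that its neighbor $p$ has degree two in both $P$ and $Q$.
By (1) and \eqref{eq:union}, $p$ has exactly three edges: $zp$, an edge $pq\in P$,
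and an edge $pq'\in Q$.
Delete $p$, and add edges $zq$ and $zq'$ with weights $w(zp)+w(pq)$ and $w(zp)+w(pq')$.
Every packing of the new graph corresponds to a packing of $G$ with the same weight,
and both $P$ and $Q$ arise in this way.
We again obtain a bad pair in a smaller graph.

(3) Let $f\in P\cap Q$ be inner, and contract it.
Then $P/f$ and $Q/f$ are packings in $G/f$.
Any packing $T$ in $G/f$ becomes a union of disjoint rainbow trees in $G$
after adding $f$ if necessary.
By Lemma~\ref{lem:split} and admissibility, $w(T)+w(f)\ge w(P)$,
with equality only if $T+f$ is $P$ or $Q$.
So $P/f$ and $Q/f$ are the only minimizers in $G/f$.
The choice of $G$ gives $d(P/f,Q/f)\le2<d(P,Q)$.
A contraction lowers $d$ only if both ends of $f$ are in $\odd(P)\sd\odd(Q)$.
\end{proof}

We now fix the weight.
Take an admissible $w_0$ whose minimizers include a bad pair.
Consider all weights that agree with $w_0$ on inner edges, are at least $w_0$ on the other edges,
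and have a bad pair among their minimizers.
They form a closed set.
This set is bounded, because by \eqref{eq:union} every edge lies in a minimizer,
and minimizers have nonpositive weight.
Let $w$ be a member with the largest total weight.

A bad pair of minimizers of $w$ is called \emph{critical}.
Every tip is missed by some minimizer of $w$,
since otherwise we could raise the weight of its edge slightly.
So Lemma~\ref{lem:reroot} applies to every tip covered by both members of a critical pair,
and it returns a critical pair.

The \emph{prize} $\pi(z)$ of a tip $z$ is the negative of the weight of its edge.
A tip $z$ is \emph{exposed} if there is a critical pair in which one member covers $z$,
and the other misses $z$ but covers the neighbor of $z$.

\begin{lemma}\label{lem:long}
Let $P,Q$ be a critical pair.
Suppose that $P$ contains edges $zp$ and $pq$, where $z$ is a tip, $q$ is inner,
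and $p$ has degree two in $P$.
If $z$ is not exposed, then $zp,pq\in Q$, the node $p$ is a center of $Q$,
and $q$ is a center of $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduced}~(1) and \eqref{eq:union}, $p$ has an edge in $Q\setminus P$.
As $z$ is not exposed, $Q$ covers $z$.
By Lemma~\ref{lem:reduced}~(2), $p$ is a center of $Q$.

Suppose that $pq\notin Q$.
Then neither $P$ nor $Q$ contains all edges at $p$.
Lemma~\ref{lem:reroot} gives a packing $T$ that misses $z$
and forms a critical pair with $P$ or $Q$.
By \eqref{eq:union}, $T$ covers $p$. So $z$ is exposed, a contradiction.

Thus $pq\in Q$.
A spider has at most one center, so $q$ has degree two in $Q$.
By Lemma~\ref{lem:reduced}~(3), $q$ has odd degree in $P$, and so it is a center of $P$.
\end{proof}

\begin{lemma}\label{lem:prize}
Every exposed tip has nonpositive prize.
\end{lemma}

\begin{proof}
Let $z$ be an exposed tip of largest prize, and suppose that $\pi(z)>0$.
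Let $p$ be its neighbor.
Take a critical pair $P,Q$ such that $P$ covers $z$, while $Q$ misses $z$ and covers $p$.
Apply Lemma~\ref{lem:graft} to $Q$ and the edge $zp$.
Case (G1) would give a packing of weight at most $w(Q)-\pi(z)<w(Q)$.
So (G2) holds.
Let $z'$ be the tip given there, and let $L$ be the path from $z'$ to $p$ in $Q$.

Suppose that $L$ is the single edge $z'p$.
Then $P$ misses $z'$, since $z$ and $z'$ have the same color and the same neighbor.
The packings $P-zp+z'p$ and $Q-z'p+zp$ have the same sum as $P$ and $Q$.
By adjacency they are $Q$ and $P$. Hence $d(P,Q)=2$, a contradiction.

So $L$ begins with edges $z'p'$ and $p'q'$, where $p'q'$ is inner and $p'$ has degree two in $Q$.
From $w(Q-L+zp)\ge w(Q)$ we obtain $\pi(z')\ge\pi(z)+w(p'q')>\pi(z)$.
Hence $z'$ is not exposed.
Apply Lemma~\ref{lem:long} with the roles of $P$ and $Q$ interchanged.
It shows that $z'p',p'q'\in P$ and that $q'$ is a center of $Q$.
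The interior of $L$ contains no center, so $q'=p$.
Then $z$ and $z'$ lie in the same spider of $P$, although they have the same color.
\end{proof}

\begin{lemma}\label{lem:star}
$G$ has no inner edge.
\end{lemma}

\begin{proof}
Take a critical pair $P,Q$, and let $f$ be an inner edge, say $f\in P$.
Let $L$ be the leg or the path component of $P$ that contains $f$.
Since $P-L$ is a packing, $w(L)\le0$.
So $L$ has a tip $z$ with $\pi(z)>0$, which is not exposed by Lemma~\ref{lem:prize}.
Apply Lemma~\ref{lem:long} to the first two edges $zp,pq$ of $L$.
It shows that $q$ is a center of $P$, so $L$ consists of these two edges and $f=pq$.
It also shows that $f\in Q$ and that $p$ is a center of $Q$.
In particular, every inner edge belongs to $P\cap Q$.

The same argument for $Q$ shows that $f$ lies on a leg of $Q$ with edges $z'q$ and $qp$,
and that $z'q\in P$.
The only edges of $P$ at $p$ are $zp$ and $f$, and the only edges of $Q$ at $q$ are $z'q$ and $f$.
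So no other inner edge meets $p$ or $q$.
As $G$ is connected, $p$ and $q$ are its only inner nodes.

Now $P-zp-f$ is a star at $q$, and $Q-z'q-f$ is a star at $p$.
Their union $T$ is a packing.
The path $T'$ from $z$ to $z'$ is also a packing, since it lies in a spider of $P$.
We have $T+T'=P+Q-f$. Hence $w(T)+w(T')<w(P)+w(Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
By Lemmas~\ref{lem:reduced}~(1) and~\ref{lem:star}, $G$ is a star.
Its packings correspond to the sets of tips that have distinct colors and size different from one.
Let $P,Q$ be a bad pair, regarded as such sets. Then $\lvert P\sd Q\rvert\ge3$.

Suppose that neither set contains the other.
Take $z\in P\setminus Q$ and $z'\in Q\setminus P$, of the same color if possible.
If this is not possible, all tips of $P\cup Q$ have distinct colors.
In either case, exchanging $z$ and $z'$ gives two other packings with the same sum,
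contrary to adjacency.

So we may assume that $Q\subset P$.
If $Q\neq\emptyset$, moving one tip of $P\setminus Q$ from $P$ to $Q$ gives the same contradiction.
If $Q=\emptyset$, then the point $(2/\lvert P\rvert)P$ of the segment $PQ$
is the average of the two-element subsets of $P$.
These are packings different from $P$ and $Q$, again contrary to adjacency.
\end{proof}

\subsection{Local Optimality and Discrete Convexity}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $x$ be feasible and not optimal.
We find a cheaper feasible $x'$ with $\lvert\odd(x'-x)\rvert\le2$.
If some $x(e)$ can be decreased by one, we are done.
So suppose that $x$ is a minimal feasible vector.
By Lemma~\ref{lem:corr}, the expansion $G$ has a normal packing $P$ that covers $R$
and has $x_P=x$.

Take $0<\delta<1/\lvert E(G)\rvert$.
Let $w_0$ be $1$ on $P$, $1+\delta$ on the other edges at the units covered by $P$,
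and $\lvert P\rvert+1$ on all remaining edges.
By minimality of $x$, a packing that covers $R$ and uses only units of $P$ must use all of them.
It then has at least $\lvert P\rvert$ edges.
Hence $P$ is the unique minimizer of $w_0$ among the packings that cover $R$.
It is not a minimizer of the cost $w_1$ of the expansion.

Let $w_\lambda:=(1-\lambda)w_0+\lambda w_1$.
Take the largest $\lambda\in[0,1]$ for which $P$ minimizes $w_\lambda$
among the packings that cover $R$.
Then $0<\lambda<1$, and the minimizers form a face of the packing polytope
with at least two vertices.
Let $Q$ be a neighbor of $P$ in this face.
Since $w_0(Q)>w_0(P)$, we have $w_1(Q)<w_1(P)$.
The operation of Lemma~\ref{lem:normal} lowers $w_\lambda$ by at least
$1-\delta\lvert E(G)\rvert>0$, so $Q$ is normal.
Thus $x':=x_Q$ is feasible and $a(x')<a(x)$.

After subtracting a large constant from $w_\lambda$ on the edges at $R$,
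both $P$ and $Q$ are minimizers among all packings.
So $d(P,Q)\le2$ by Theorem~\ref{thm:adj}.
Since both are normal, every node of $\odd(x'-x)$ has a copy in $\odd(P)\sd\odd(Q)$.
\end{proof}

A function $g:\{0,1\}^Z\to\mathbb{R}\cup\{\infty\}$ is a
\emph{valuated $\Delta$-matroid}~\cite{CCLV}
if every edge of the regular subdivision that it induces joins points
at Hamming distance at most two.
That is, if $g$ plus a linear function has exactly two minimizers,
then they differ in at most two coordinates.

\begin{corollary}\label{cor:delta}
Consider a colored graph with tip set $Z$ and an admissible weight.
For $J\subseteq Z$, let $g(J)$ be the minimum weight of a packing whose set of tips is $J$,
or $\infty$ if there is none.
Then $g$ is a valuated $\Delta$-matroid.
\end{corollary}

\begin{proof}
A linear function can be absorbed into the weights of the edges at tips.
So suppose that $J$ and $J'$ are the only minimizers of $g$.
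The lightest packings form a face of the packing polytope, and each has tip set $J$ or $J'$.
The graph of this face is connected, so it contains adjacent $P,Q$ with tip sets $J,J'$.
Then $\lvert J\sd J'\rvert\le d(P,Q)\le2$.
\end{proof}

\section{Integer Separately-Capacitated Multiflow}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is clearly in NP.
We reduce from 3SAT, where each clause has three distinct literals.
Let the variables be numbered $1,\dots,\ell$.
The terminals are $s_1,s_2,s_3,s_4$, and all capacities are one.

Take nodes $v_0,\dots,v_\ell$.
Join $v_0$ to $s_1,s_2,s_3$, and join $v_\ell$ to $s_4$.
For each variable $j$, connect $v_{j-1}$ and $v_j$ by two internally disjoint paths,
one for each of its literals.
The interior of the path of a literal $\lambda$ consists of one dummy node
and of nodes $o(C,\lambda,t)$, for all clauses $C\ni\lambda$ and $t\in\{1,2\}$.
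We call the union of these $2\ell$ paths the \emph{chain}.

For each clause $C$ and each $t\in\{1,2\}$, add the following \emph{gadget}.
It has two nodes $b_1,b_2$, and four nodes $g_\lambda,g'_\lambda,h_\lambda,h'_\lambda$
for each $\lambda\in C$.
Join $g_\lambda$ to $s_t$, $o(C,\lambda,t)$, and $h_\lambda$.
Join $g'_\lambda$ to $s_3$, $o(C,\lambda,t)$, and $h'_\lambda$.
Join each of $h_\lambda,h'_\lambda$ to both $b_1$ and $b_2$.

For each terminal $s$, the value $\nu_s$ equals the degree of $s$.
For $s_1,s_2,s_3$, this is witnessed by a path of length two through $v_0$ and by the paths
\begin{equation}\label{eq:short}
 s_t,\ g_\lambda,\ o(C,\lambda,t),\ g'_\lambda,\ s_3 .
\end{equation}
For $s_4$ it is witnessed by a path along the chain.
Therefore an integer multiflow has value $\frac12\sum_s\nu_s$ if and only if
every edge at a terminal is the end edge, at that terminal, of one of its paths.

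Suppose that the formula has a satisfying assignment.
Take the path $s_1,v_0,s_2$.
Take the path from $s_3$ through $v_0$ to $s_4$ that follows the false literals.
In each gadget, take the path \eqref{eq:short} for one true literal.
For the other two literals, take the paths
$s_t,g_\lambda,h_\lambda,b_i,h'_\lambda,g'_\lambda,s_3$, one with $i=1$ and one with $i=2$.
All these paths are edge-disjoint.
The only non-terminal that lies on two of them is $v_0$, and those two paths have no common end.
So we obtain a separately-capacitated multiflow of the required value.

Conversely, consider an integer separately-capacitated multiflow of this value.
The three edges from $v_0$ to terminals are used, so at least two paths pass through $v_0$.
Paths through $v_0$ have no common end.
Hence there are exactly two, and one of them, say $L$, starts with an edge $s_kv_0$
for some $k\in\{1,2,3\}$ and ends at $s_4$.

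Each node $g_\lambda$ or $g'_\lambda$ has degree three.
It lies on a path other than $L$, namely the one that uses its edge to a terminal.
So $L$ avoids these nodes and stays in the chain.
Thus $L$ follows exactly one literal of each variable.
Declare that literal false.

Let $C$ be a clause.
If $k\in\{1,2\}$, consider its gadget with $t=k$
and the three paths that start with the edges $s_kg_\lambda$.
If $k=3$, consider its gadget with $t=1$
and the three paths that start with the edges $s_3g'_\lambda$.
These three paths and $L$ all have the end $s_k$, so no two of them share a non-terminal.
Each of the three proceeds either to its node $o(C,\lambda,t)$ or towards $b_1$ or $b_2$.
Hence at least one of them passes through $o(C,\lambda,t)$.
Then $L$ avoids this node, and so $\lambda$ is true.
Thus every clause is satisfied.
\end{proof}

\end{document}
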